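# A short proof of the W-entropy formula and its rigidity on the L^q-Wasserstein space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Lei, Li and Wang on the W-entropy along L^q-Wasserstein geodesics. For every exponent, the velocity gradient satisfies the ordinary Riccati equation along particle paths. The trace of this equation is the entropy formula. The same equation bounds the integrand, so no cutoff or integration by parts is needed. The proof uses weaker hypotheses and determines the equality cases exactly, correcting one clause of the original statement.

## 1. Statement and background

Let $(M,g)$ be a connected complete $n$-dimensional Riemannian manifold with volume measure $dv$. Let $p>1$, $q=p/(p-1)$ and $I=(0,T)$, where $T\le\infty$. The $L^q$-geodesic equations on $I\times M$ are
$$
\partial_t\rho+\operatorname{div}(\rho V)=0,\qquad 
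\partial_t\phi+\tfrac1p|\nabla\phi|^p=0,\qquad 
V:=|\nabla\phi|^{p-2}\nabla\phi. \tag{1}
$$
By a *solution* we mean a continuous $\rho>0$ and a $C^1$ function $\phi$, both smooth on $\Omega=\{\nabla\phi\ne0\}$, that satisfy (1), the first equation in the sense of distributions. The field $V$ is continuous and is zero off $\Omega$. This class contains the smooth solutions. It also contains the Euclidean model
$$
\rho_{n,p}=c_{n,p}\,t^{-n}\exp\Big(-(p-1)\frac{|x|^q}{(pt)^q}\Big),\qquad 
\phi_{n,p}=\frac{|x|^q}{q\,t^{q-1}},
$$
which is in general not smooth at the origin. Here $c_{n,p}$ is the constant that makes the mass equal to $1$.

Following [LLW], put
$$
E(t)=\int_M\rho_t\log\rho_t\,dv,\qquad 
W(t)=\frac d{dt}\Big[t\Big(E(t)+n\log t+\frac nq-\log c_{n,p}\Big)\Big],
$$
$$
A=g+(p-2)\frac{\nabla\phi\otimes\nabla\phi}{|\nabla\phi|^2},\qquad 
a=A^{-1},\qquad 
|S|_A^2=A^{ik}A^{jl}S_{ij}S_{kl}.
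$$

**Theorem.** Let $M$ have bounded curvature tensor, and let $(\rho,\phi)$ be a solution of (1). Suppose that at one time $\tau\in I$ the measure $\mu=\rho_\tau\,dv$ has mass $1$ and
$$
\int_M\big(|\log\rho_\tau|+|V_\tau|^2\big)\,d\mu<\infty. \tag{2}
$$

**(a)** The function $E$ is finite and $C^2$ on $I$, and for every $t\in I$,
$$
W'(t)=t\int_M\Big(\Big||\nabla\phi|^{p-2}\nabla^2\phi-\frac at\Big|_A^2
+|\nabla\phi|^{2p-4}\operatorname{Ric}(\nabla\phi,\nabla\phi)\Big)\rho\,dv. \tag{3}
$$

**(b)** If $\operatorname{Ric}\ge0$, then $W'\ge0$. In this case $W'(t_0)=0$ for some $t_0\in I$ if and only if there is an isometry $M\cong\mathbb R^n$ under which, for all $t\in I$,
$$
\phi=\phi_{n,p}+\text{const},\qquad \rho(t,x)=t^{-n}f(x/t) \tag{4}
$$
for some probability density $f$.

Where $\nabla\phi=0$, the tensor $A$ is undefined. There we read $A$ as $g$ and the terms containing $\phi$ as $0$, so the bracket in (3) equals $n/t^2$. The example of constant $\phi$ forces this value. The convention is irrelevant when the critical set is null.

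### Previous results

For $p=2$, the convexity of $tE+nt\log t$ is due to Lott [Lo], and formula (3) with Euclidean rigidity is due to S. Li and X.-D. Li [LL]. For all $p>1$, the result is the main theorem of Lei, Li and Wang [LLW, Theorem 1.2], under bounded geometry and several growth conditions. Their separate results on the Langevin deformation are not treated here.

The proof in [LLW] is the only one I know for general $p$. It uses the linearized $p$-Laplacian and the $p$-Bochner formula of Kotschwar and Ni [KN]. It integrates by parts against cutoff functions in two rounds and takes the limits of five resulting integrals. For rigidity it invokes a further theorem of [KN].

Following particles is a classical way to prove entropy convexity; see [CMS] and [V, Chapter 14], and [K] for other transport exponents. Lee [Le] used it to obtain inequalities of the type $W'\ge0$ on compact manifolds for smooth Hamiltonians with positive definite fibre Hessian. That class excludes $|\xi|^p/p$ when $p\neq2$. I also borrow two other classical ideas. The two-sided Riccati estimate in Step 3 comes from the theory of manifolds without conjugate points [G]. Step 4 is a variant of the characterization of $\mathbb R^n$ by the equation $\nabla^2u=g$ [T]. Everything needed from these ideas is proved below.

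### What is new

- **The proof.** One Riccati equation gives both the formula and its analytic justification. There is no linearized operator, $p$-Bochner formula, regularization, cutoff or imported rigidity theorem. The cases $p<2$ and $p\ge2$ are treated together, including critical points.
- **The hypotheses.** Nothing is assumed about the growth of $\nabla\rho$ or $\nabla^2\phi$, or about derivatives of the curvature. Integrability is required at one time only.
- **The equality case.** In [LLW], equality is said to force $\rho=\rho_{n,p}$. For solutions on $t>0$, such as the model itself, that clause is false, because the profile $f$ is free. Statement (4) is the exact classification. Section 3 gives a counterexample and a normalization that singles out $\rho_{n,p}$.

## 2. Proof

We use $g$ to identify 2-tensors with endomorphisms. We write $D=\partial_t+\nabla_V$ for the covariant derivative along integral curves of $V$.

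### Step 1. The Riccati equation

We work on $\Omega$. The gradient of the Hamilton–Jacobi equation is $D\nabla\phi=0$. Since $V$ and $a$ are built from $\nabla\phi$ and $g$ alone,
$$
DV=0,\qquad Da=0.
$$
Define $Be=\nabla_eV$. Differentiate $\partial_tV+\nabla_VV=0$ in the direction $e$ and commute the two covariant derivatives. This gives
$$
DB+B^2+R(\cdot,V)V=0. \tag{5}
$$
The continuity equation and the trace of (5) give
$$
D\log\rho=-\operatorname{tr}B,\qquad 
D^2\log\rho=\operatorname{tr}(B^2)+\operatorname{Ric}(V,V). \tag{6}
$$

By the chain rule, $B=AH$, where $H=|\nabla\phi|^{p-2}\nabla^2\phi$ is symmetric. The eigenvalues of $A$ belong to $\{1,p-1\}$. Hence $(u,w)_a:=\langle au,w\rangle$ is an inner product uniformly equivalent to $g$, and $B$ is self-adjoint for it. For symmetric $S$ we have $|S|_A^2=\operatorname{tr}\big((AS)^2\big)$, so
$$
\big|H-a/t\big|_A^2=\operatorname{tr}\big((B-\mathrm{Id}/t)^2\big). \tag{7}
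$$
By self-adjointness, this is nonnegative and vanishes only when $B=\mathrm{Id}/t$.

### Step 2. Particles move along geodesics or stay at rest

Along an integral curve of $V$, the speed is continuous. Since $DV=0$ on $\Omega$, the speed is locally constant wherever it is nonzero, and so it is constant. Thus each integral curve is either stationary or a geodesic lying in $\Omega$. A curve of the second kind extends to all of $I$: at an endpoint inside $I$ it has a limit by completeness, and $V\ne0$ at that limit.

If $V(s,x)=0$, Peano's theorem gives an integral curve through $(s,x)$, and this curve must be stationary. So $\{t:V(t,x)=0\}$ is both open and closed in $I$. Hence the zero set $Z$ of $V_t$ does not depend on $t$.

Let $U=M\setminus Z$, and let $X_t:U\to U$ be the flow of $V$ with $X_\tau=\mathrm{id}$. It consists of diffeomorphisms. By (6) and Liouville's formula, $\rho_t(X_t)\operatorname{Jac}X_t=\rho_\tau$. In other words,
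$$
(X_t)_\#(\mu|_U)=\rho_t\,dv|_U. \tag{8}
$$

The mass on $Z$ does not change. Indeed, let $\psi\in C_c^\infty(M)$. By (8) and $|V_\tau|\in L^1(\mu)$, the function $\int_U\psi\rho_t\,dv$ has derivative $\int_U\langle\nabla\psi,V\rangle\rho_t\,dv$. By (1), the function $\int_M\psi\rho_t\,dv$ has the same derivative. Subtracting gives $\rho_t\,dv|_Z=\mu|_Z$. Therefore $\rho_t$ has mass $1$ for all $t$, and the contribution of $Z$ to $E$ is a finite constant.

### Step 3. Proof of (a)

We may assume $T<\infty$. Fix a trajectory in $U$, and let $e$ be a parallel field along it with $(e,e)_a=1$. Put $b=(Be,e)_a$. By (5), self-adjointness and Cauchy–Schwarz,
$$
\dot b=-(Be,Be)_a-(R(e,V)V,e)_a\le k^2-b^2. \tag{9}
$$
Here $k=C|V|$ is constant along the trajectory, and $C$ depends only on $p$ and the curvature bound.

Suppose that $u=b-k$ is positive at time $t$. Wherever $u>0$, we have $\dot u\le-u^2$. So $u$ is positive on all of $(0,t]$, and $(1/u)'\ge1$ there. This gives $u(t)\le1/t$. The function $-b(T-t)$ also satisfies (9), so the same argument applies to it. We obtain
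$$
-k-\frac1{T-t}\le b(t)\le k+\frac1t. \tag{10}
$$
Since $e$ is arbitrary, all eigenvalues of $B$ obey these bounds.

For $x\in U$ let $\ell(t,x)=\log\rho(t,X_t(x))$. By (6) and (10), for $t$ in any compact interval $J\subset I$,
$$
|\partial_t\ell|+|\partial_t^2\ell|\le C_J\big(1+|V_\tau(x)|^2\big).
$$
By (2), both this bound and $\ell(\tau,\cdot)$ are $\mu$-integrable. Step 2 and dominated convergence now show that $E(t)=\int_U\ell(t,\cdot)\,d\mu+\text{const}$ is finite and $C^2$, with
$$
E'=-\int_U(\operatorname{tr}B)\,\rho\,dv,\qquad 
E''=\int_U\big(\operatorname{tr}(B^2)+\operatorname{Ric}(V,V)\big)\rho\,dv.
$$
Setting $B=0$ on $Z$, we conclude that
$$
W'=tE''+2E'+\frac nt
=t\int_M\Big(\operatorname{tr}\big((B-\mathrm{Id}/t)^2\big)+\operatorname{Ric}(V,V)\Big)\rho\,dv.
$$
By (7), this is (3).

### Step 4. Proof of (b)

If $\operatorname{Ric}\ge0$, then (3) gives $W'\ge0$. For the solutions (4) we have $V=x/t$, so $W'\equiv0$.

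Conversely, suppose $W'(t_0)=0$. Since $\rho>0$, formula (3) shows that $Z$ is null and that the continuous field $Y=t_0V_{t_0}$ satisfies $\nabla Y=\mathrm{Id}$ on $U$. Thus, along any geodesic $\gamma(s)$,
$$
Y-s\dot\gamma\quad\text{is parallel on each interval where }Y\ne0. \tag{11}
$$
Following the geodesic from a point $x\in U$ with initial velocity $-Y(x)$, we reach a zero $o$ of $Y$.

*The field $Y$ is radial.* Let $\gamma(s)=\exp_o(s\theta)$, with $|\theta|=1$ and $s\ge0$. By (11), once $Y$ leaves zero along $\gamma$, its length grows linearly and it never returns to zero. So
$$
Y(\gamma(s))=(s-\sigma(\theta))_+\,\dot\gamma(s)\qquad\text{for some }\sigma(\theta)\in[0,\infty].
$$
The function $\min(\sigma(\theta),1)=1-|Y(\exp_o\theta)|$ is continuous in $\theta$. If it were positive somewhere, the null set $Z$ would contain a small open sector at $o$. Hence $\sigma\equiv0$. This means that $Z=\{o\}$ and
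$$
Y(\exp_ow)=d(\exp_o)_w(w)\qquad\text{for all }w\in T_oM. \tag{12}
$$

*The map $\exp_o$ is an isometry.* It is onto by completeness. It is injective because, by (12), every geodesic $[0,1]\to M$ from $o$ to $x$ has the same final velocity $Y(x)$. Write $h=\exp_o^*g$ in orthonormal linear coordinates $w$. By (12), the identity $\mathcal L_Yg=2g$ on $U$ pulls back to
$$
w^m\partial_mh_{ij}+2h_{ij}=2h_{ij}\qquad(w\ne0).
$$
So $h_{ij}$ is constant on rays, and it equals $h_{ij}(0)=\delta_{ij}$.

*The solution.* We now have $M=\mathbb R^n$ and $V(t_0,x)=x/t_0$. By Step 2 the trajectories are the lines $t\mapsto ty$, so $V=x/t$ at all times. Since $\nabla\phi=|V|^{q-2}V$, the difference $\phi-\phi_{n,p}$ depends only on $t$. It is constant by the Hamilton–Jacobi equation at $x=0$. Finally, (6) shows that $t^n\rho(t,ty)$ does not depend on $t$. This proves (4). $\qquad\blacksquare$

## 3. Comparison with the original statement

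**The hypotheses of [LLW] imply ours.** Bounded geometry includes bounded curvature. The growth conditions in [LLW, Proposition 3.3] include
$$
\int_M|\nabla\phi|^{2p-2}\rho\,dv<\infty,\qquad 
C_1e^{-\alpha_1r^q}\le\rho\le C_2e^{\alpha_2r^q},\qquad 
\int_M r^{pq}\rho\,dv<\infty,
$$
where $r$ is the distance to a fixed point. The first condition says that $V\in L^2(\rho\,dv)$. The other two give $|\log\rho|\le C(1+r^q)\in L^1(\rho\,dv)$. So (2) holds.

**The endpoints.** If the solution is smooth up to $t=0$, Step 2 applies on $[0,T)$ with $\tau=0$. The normalization $\int\rho_0\,dv=1$ used in [LLW] therefore holds at all times. Such a solution is never of the form (4), since $\phi_{n,p}$ blows up at $t=0$. So in this class, when $\operatorname{Ric}\ge0$, we always have $W'>0$, and the equivalence in [LLW] holds because both of its sides fail.

Suppose next that the solution extends to $t=T<\infty$, with $\operatorname{tr}B=\Delta_p\phi\in L^1(\rho_T\,dv)$, as [LLW] assume. Then the theorem also holds at $T$, with one-sided derivatives. Indeed, (9) gives $b(t)\ge\min\{b(T),-k\}$. Together with the upper bound in (10), this yields
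$$
|B(t)|\le C\big(1+|V|+|\operatorname{tr}B(T)|\big)\qquad(T/2\le t\le T)
$$
along each trajectory. Hence $E$ is $C^1$ up to $T$. If $\operatorname{tr}B(T)\in L^2(\rho_T\,dv)$, dominated convergence gives (3) at $T$. Otherwise both sides of (3) equal $+\infty$ at $T$, by Fatou's lemma and the mean value theorem. Step 4 is unchanged.

**The profile $f$ is free.** For any $\lambda>0$, the pair
$$
\big(\lambda^n\rho_{n,p}(t,\lambda x),\ \phi_{n,p}(t,x)\big)
$$
solves (1), has the same regularity and integrability properties as the model, and satisfies $W'\equiv0$. For $p=2$ these are Gaussians of arbitrary variance. So equality alone cannot force $\rho=\rho_{n,p}$.

**Recovering the model.** Two scalar normalizations suffice. For a solution of the form (4),
$$
W=\int f\log f\,dy+\frac nq-\log c_{n,p},\qquad 
\int|\nabla\phi|^p\rho\,dx=\int|y|^qf\,dy.
$$
For the model, these two quantities equal $0$ and $np^{q-1}$. Put $f_*=\rho_{n,p}(1,\cdot)$. If the second quantity has its model value, then
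$$
W=\int f\log(f/f_*)\,dy.
$$
By Jensen's inequality, this vanishes only for $f=f_*$. Thus, up to an isometry and an additive constant in $\phi$, the pair $(\rho_{n,p},\phi_{n,p})$ is the only equality case with $W=0$ and $\int|\nabla\phi|^p\rho\,dv=np^{q-1}$.
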